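\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Schr\"odinger map flows without heat flows]{Global Schr\"odinger map flows to K\"ahler manifolds with small critical data: a proof without heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
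We give a short proof of Z. Li's theorem that Schr\"odinger map flows from $\R^d$, $d\ge3$, to a compact K\"ahler manifold are global and converge to a constant when the data are small in $\dot H^{d/2}$. The same proof works for $d=2$. We join the solution to the constant map through the solutions with frequency-truncated data. The derivative along this family solves the linearized equation, and parallel transport along the family provides the gauge. Apart from local existence and basic Littlewood--Paley theory, the only tools are the classical Strichartz estimate and one bilinear virial identity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cN$ be a compact K\"ahler manifold with complex structure $J$. For a map $u:\R^d\to\cN$, let $D$ be the connection induced on $u^*T\cN$. The tension field $\tau(u)=\sum_jD_j\partial_ju$ is the negative gradient of the Dirichlet energy, and the Hamiltonian equation of this energy is the Schr\"odinger map flow
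\begin{equation}\label{SM}
\partial_tu=J\tau(u),\qquad u(0)=u_0 .
\end{equation}
For $\cN=\mathbb S^2$ it is the Landau--Lifshitz equation of ferromagnetism. The scaling $u\mapsto u(\kappa^2t,\kappa x)$ preserves both \eqref{SM} and the $\dot H^{d/2}$ norm.

We recall the part of the Cauchy theory that is relevant here. Smooth local solutions were constructed by Sulem--Sulem--Bardos \cite{SSB}, Ding--Wang \cite{DW} and McGahagan \cite{Mc}. For the target $\mathbb S^2$, small data global existence was proved in critical Besov spaces by Ionescu--Kenig \cite{IK} and Bejenaru \cite{Be1}. In $\dot H^{d/2}$ it was proved by Bejenaru--Ionescu--Kenig \cite{BIK} for $d\ge4$ and by Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT} for $d\ge2$. Li settled the case of general compact K\"ahler targets, in \cite{Li1} for $d\ge3$ and in \cite{Li2} for $d=2$. Dodson--Marzuola \cite{DM} recently gave a simpler argument for $d=2$, under a weaker smallness condition. It combines the caloric gauge with interaction Morawetz estimates and builds on \cite{DS}. Bejenaru \cite{Be2} has given a new proof of the Besov result by means of a new resolution space.

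For a general target, the curvature tensor written in a moving frame is a nonconstant function. In \cite{Li1} this function is estimated in the frequency-localized spaces of \cite{BIKT}. That requires decay estimates for the harmonic map heat flow in fractional Sobolev spaces, and an iteration over levels of regularity. In the proof below the curvature enters only through pointwise bounds, and the evolution is estimated with derivatives of integer order. The heat flow, the lateral function spaces and the iteration are not needed.

Fix an isometric embedding $\cN\subset\R^M$ and a point $Q\in\cN$. Let $\cQ$ be the space of maps $u:\R^d\to\cN$ such that $u-Q\in H^k$ for every $k$, with the topology given by these norms. The main theorem is the following.

\begin{Theorem}\label{main}
Let $d\ge2$. There is $\epsilon_*>0$ such that, for every $u_0\in\cQ$ with $\|u_0-Q\|_{\dot H^{d/2}}\le\epsilon_*$, the problem \eqref{SM} has a unique global solution $u\in C(\R;\cQ)$, and
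\[
\lim_{t\to\pm\infty}\|u(t)-Q\|_{L^\infty_x}=0 .
\]
\end{Theorem}

The proof also gives uniform Sobolev bounds.

\begin{Theorem}\label{second}
Let $d\ge2$ and $\sigma_1>0$. If $u_0\in\cQ$ and $\|u_0-Q\|_{\dot H^{d/2}}$ is small enough in terms of $\sigma_1$, then
\[
\sup_{t\in\R}\|u(t)-Q\|_{\dot H^\sigma}\lesssim_\sigma\|u_0-Q\|_{\dot H^\sigma},\qquad 0<\sigma\le\sigma_1 .
\]
\end{Theorem}

\begin{Remark}
For $d\ge3$, Theorem \ref{main} is \cite[Theorem 1.1]{Li1}. The embedded target is fixed throughout, and for a fixed target $\epsilon_*$ depends only on $d$. Theorem \ref{second} contains the uniform bounds of \cite[Theorem 1.2]{Li1}. The extension of the solution map to nonsmooth data, which is also stated there, is not treated in this paper.
\end{Remark}

\begin{Remark}
The ingredients have the following origins. Tataru \cite{Ta} compared solutions with regularized data through the linearized equation in order to construct rough wave maps; see also \cite{BIKT}. Our frame is modelled on Tao's caloric gauge \cite{Tao}, with the heat time replaced by the truncation scale. Lemma \ref{bilinear} is a covariant form of the interaction Morawetz and bilinear virial estimates of Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} and Planchon--Vega \cite{PV}. Such estimates were applied to Schr\"odinger maps in \cite{Sm,Do,DS,DM}. Proposition \ref{linear} derives Strichartz estimates from translation-invariant bilinear bounds by duality, in the spirit of Ifrim--Tataru \cite{IT}. To our knowledge, the new point is to let the family of regularized solutions supply both the frequency decomposition and the gauge in the a priori estimate.
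\end{Remark}

\noindent{\bf Notations.} Repeated spatial indices are summed. The arrays of all ordinary and covariant spatial derivatives of order $k$ are $\partial^kW$ and $D^kW$. We write $\|\cdot\|_\ell$ for the norm of $L^\ell(I\times\R^d)$, where $I=[0,T]$, and set
\[
p=\frac{2(d+2)}d,\qquad q=\frac{d+2}2,\qquad \|W\|_S=\|W\|_{L^\infty_tL^2_x}+\|W\|_p .
\]
Thus $1/p'=1/p+1/q$ and $p\le 2q=d+2$. A smooth section over $I\times\R^d$ is \emph{regular} if all its covariant derivatives in $(t,x)$ lie in $L^\infty_tL^2_x$. Outside the Appendix, implicit constants depend only on $d$, the target and the orders of differentiation involved.

\subsection{Covariant derivatives}
Since $J$ is parallel, writing $i$ for $J$ makes $u^*T\cN$ a Hermitian bundle with a unitary connection. Equation \eqref{SM} becomes $i\partial_tu+D_j\partial_ju=0$. Let $R$ be the curvature tensor of $\cN$, and put
\[
\psi_j=\partial_ju,\qquad \cL=iD_t+D_jD_j,\qquad \cJ W=\cL W+R(W,\psi_j)\psi_j .
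\]
For any variables or parameters $\alpha,\alpha'$ we have $D_\alpha\partial_{\alpha'}u=D_{\alpha'}\partial_\alpha u$ and $[D_\alpha,D_{\alpha'}]=R(\partial_\alpha u,\partial_{\alpha'}u)$. Hence
\begin{equation}\label{jacobi}
D_\alpha(i\partial_tu+D_j\partial_ju)=\cJ\partial_\alpha u .
\end{equation}
In particular $\cJ\psi_j=0$ for a solution, and the derivative of a family of solutions with respect to its parameter also lies in the kernel of $\cJ$.

Let $\Psi_k$ be the sum of all products
\[
|D^{a_1}\psi|\cdots|D^{a_m}\psi|,\qquad m\ge2,\qquad (a_1+1)+\dots+(a_m+1)=k .
\]
Only derivatives of $\psi$ of order at most $k-2$ occur in $\Psi_k$. We have
\[
[\cL,D_l]W=iR(\partial_tu,\psi_l)W+R(\psi_j,\psi_l)D_jW+D_j\big(R(\psi_j,\psi_l)W\big).
\]
For a solution $\partial_tu=iD_j\psi_j$, and all covariant derivatives of $R$ are bounded. Induction on $k$ therefore gives
\begin{equation}\label{comm}
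|\cL D^kW|\lesssim|D^k\cJ W|+\sum_{c\le k}\Psi_{k+2-c}\,|D^cW| .
\end{equation}

Next let $u^r$ be a family of maps with $u^1\equiv Q$, and let $V^r=r\partial_ru^r$. From $rD_r\psi_j=D_jV$ and $[rD_r,D_l]=R(V,\psi_l)$ we obtain in the same way
\[
|rD_rD^k\psi|\lesssim|D^{k+1}V|+\sum_{c<k}\Psi_{k+1-c}\,|D^cV| .
\]
Suppose that $|D^a\psi^s|\lesssim s^{-a-1}$ for $a<k$ and $r\le s\le1$; for $k=0$ this is no condition. Since $\psi^1=0$, integration in the parameter gives the pointwise bound
\begin{equation}\label{recover}
|D^k\psi^r|\lesssim\int_r^1\sum_{c\le k+1}s^{c-k-1}|D^cV^s|\,\frac{ds}s .
\end{equation}

\subsection{Road map for the proof of Theorem \ref{main}}
By scaling we will be able to assume that $u_0-Q$ is small in the inhomogeneous space $H^{d/2}$. Fix a smooth function $\chi$ on $\R$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Fix also a map $\pi\in C_c^\infty(\R^M;\R^M)$ that agrees near $\cN$ with the nearest point projection. For $0<r\le1$ put
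\[
U^r=Q+\chi(r\langle\nabla\rangle)(u_0-Q),\qquad u_0^r=\pi(U^r),\qquad b(r)=r^{-d/2}\|r\partial_rU^r\|_{L^2_x}.
\]
Let $u^r$ solve \eqref{SM} with data $u_0^r$. Then $u^1\equiv Q$, so that
\begin{equation}\label{decomp}
u^r=Q-\int_r^1V^s\,\frac{ds}s,\qquad V^r=r\partial_ru^r,\qquad \cJ V^r=0 .
\end{equation}
The following proposition says that \eqref{decomp} behaves like a Littlewood--Paley decomposition for all time. The integer $k_0=k_0(d)$ comes from the local theory, Lemma \ref{local}.

\begin{Proposition}\label{key}
Let $N\ge4d^2+k_0$. There is $\epsilon_N>0$ such that, if $u_0\in\cQ$ and $\epsilon:=\|u_0-Q\|_{H^{d/2}}\le\epsilon_N$, then every $u^r$, $0<r\le1$, is global, and on $\R\times\R^d$
\begin{equation}\label{keyest}
\|\partial^kV^r\|_S\lesssim r^{d/2-k}\,b(r),\qquad 0\le k\le N .
\end{equation}
\end{Proposition}

The proof is a single bootstrap, with three steps.

\smallskip\noindent{\bf Step 1.} Strichartz bounds for the fields $V^r$ imply bilinear $L^2$ bounds for their products with arbitrary waves of higher frequency.

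\noindent{\bf Step 2.} In the frame that is parallel in $r$, the connection satisfies $|A^r|\lesssim\int_r^1|V^s||\psi^s|\,ds/s$. By Step 1, $|A^r|$ is then a local smoothing weight for the free Schr\"odinger equation. This gives the Strichartz estimate for $\cL$.

\noindent{\bf Step 3.} The Strichartz estimate for $\cL$, together with \eqref{comm} and H\"older's inequality, improves the bounds for $V^r$.

\section{Preliminaries on function spaces and local theory}

Let $L=i\partial_t+\Delta$. The Strichartz estimate \cite{St,KT} states that, for $t_0\in I$,
\begin{equation}\label{str}
\|h\|_S\lesssim\|h(t_0)\|_{L^2_x}+\min\big(\|Lh\|_{p'},\|Lh\|_{L^1_tL^2_x}\big).
\end{equation}
For $\lambda\in2^{\mathbb Z}$ let $P_\lambda$ be the smooth Littlewood--Paley projection to $\lambda/2\le|\xi|\le2\lambda$. Since $p'\le2\le p$, the square function theorem gives
\begin{equation}\label{LP}
\|f\|_S^2\lesssim\sum_\lambda\|P_\lambda f\|_S^2,\qquad \sum_\lambda\|P_\lambda g\|_{p'}^2\lesssim\|g\|_{p'}^2 .
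\end{equation}

Sections of a bundle with a metric connection satisfy Kato's inequality $|\partial|W||\le|DW|$. Applying it together with the Sobolev inequality on a ball, $d$ times, gives for every $r>0$
\begin{equation}\label{sob}
|W(x)|^2\lesssim\sum_{k\le d}r^{2k-d}\int_{|x-y|\le r}|D^kW(y)|^2\,dy .
\end{equation}
Interpolating the resulting $L^\infty$ bound with the $L^p$ norm, we get
\begin{equation}\label{bern}
\|W\|_\ell\lesssim r^{\frac{d+2}\ell-\frac d2}\sum_{k\le d}r^k\|D^kW\|_S,\qquad p\le\ell\le\infty .
\end{equation}

A section of $u^*T\cN$ is also an $\R^M$-valued function, and $\partial_jW=D_jW+\mathrm{II}(\psi_j,W)$, where $\mathrm{II}$ is the second fundamental form. By induction, the bounds $|D^a\psi|\lesssim r^{-a-1}$ for $a<k$ are equivalent to the bounds $|\partial^{a+1}u|\lesssim r^{-a-1}$ for $a<k$. When they hold,
\begin{equation}\label{equiv}
\sum_{c\le k}r^c|D^cW|\sim\sum_{c\le k}r^c|\partial^cW| .
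\end{equation}

The only result on Schr\"odinger maps that we quote is the classical local theory.

\begin{Lemma}[\cite{DW,Mc}]\label{local}
There is an integer $k_0=k_0(d)$ with the following property. For $u_0\in\cQ$, the problem \eqref{SM} has a solution in $C([-T,T];\cQ)$, where $T>0$ depends only on an upper bound for $\|u_0-Q\|_{H^{k_0}}$. For each $k\ge k_0$, $\sup_{|t|\le T}\|u(t)-Q\|_{H^k}$ is bounded in terms of an upper bound for $\|u_0-Q\|_{H^k}$. Solutions in this class are unique.
\end{Lemma}

We also need to differentiate solutions with respect to a parameter. The routine proof of the next lemma is in the Appendix.

\begin{Lemma}\label{param}
Let $r\mapsto u_0^r-Q$ be smooth from $[r_0,1]$ into every $H^k$, with $u_0^r\in\cQ$. Suppose that the solutions $u^r$ exist on $I$ and that, for every $k$, the functions $u^r-Q$ are bounded in $C(I;H^k)$ uniformly in $r$. Then $r\mapsto u^r-Q$ is $C^1$ with values in $C^j(I;H^k)$, for all $j$ and $k$.
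\end{Lemma}

\section{Bilinear and linear estimates}

\subsection{The bilinear estimate}
Here $D$ is a unitary connection on an arbitrary Hermitian bundle over $I\times\R^d$, and $\cL=iD_t+D_jD_j$. For ordinary vector-valued functions we use the trivial connection, so that $\cL=L$. For $\lambda>0$ define
\[
[W]_\lambda^2=\|W^\sharp\|_S^2+\big\||W^\sharp|\,|\cL W^\sharp|\big\|_1,\qquad W^\sharp=(W,\lambda^{-1}DW).
\]

\begin{Lemma}\label{bilinear}
Let $Y$ and $W$ be regular sections of two such bundles, possibly different. If $\lambda r\ge1$, then
\[
\int_I\iint_{|x-y|\le r}|DY(t,x)|^2|W(t,y)|^2\,dx\,dy\,dt\lesssim\lambda r\,[Y]_\lambda^2\,[W]_{1/r}^2 .
\]
\end{Lemma}

\begin{proof}
For two sections $Z,Y$ of the same bundle,
\[
\partial_t\langle Z,Y\rangle=i\partial_k\big(\langle D_kZ,Y\rangle-\langle Z,D_kY\rangle\big)-i\langle\cL Z,Y\rangle+i\langle Z,\cL Y\rangle .
\]
Put $\rho=|Y|^2$, $\omega_j=\langle D_jY,Y\rangle$, $m_j=\Im\omega_j$ and $E_{jk}=\Re\langle D_jY,D_kY\rangle$. Note that $\partial_j\rho=2\Re\omega_j$ and $\Re\langle D_kD_jY,Y\rangle=\frac12\partial_j\partial_k\rho-E_{jk}$. The choices $Z=Y$ and $Z=D_jY$ give
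\begin{equation}\label{laws}
\partial_t\rho+2\partial_jm_j=e_0,\qquad \partial_tm_j+2\partial_kE_{jk}-\tfrac12\partial_j\Delta\rho=e_j,
\end{equation}
where $|e_0|\le2|Y||\cL Y|$ and $|e_j|\le|Y||\cL DY|+|DY||\cL Y|$. We evaluate these quantities at $x$. The corresponding quantities for $W$ carry a tilde and are evaluated at $y$.

Let $a(z)=(r^2+|z|^2)^{1/2}$, and write $a_j$, $a_{jk}$ for its derivatives at $x-y$. Then $|\partial a|\le1$, and the Hessian $(a_{jk})$ is positive and is $\gtrsim r^{-1}$ for $|x-y|\le r$. Define
\[
\mathcal M(t)=\iint a_j\,(m_j\tilde\rho-\rho\,\tilde m_j)\,dx\,dy .
\]
Using \eqref{laws} and integrating by parts, we find
\[
\mathcal M'=\iint a_{jk}\big(2E_{jk}\tilde\rho+2\rho\tilde E_{jk}+\partial_j\rho\,\partial_k\tilde\rho-4m_j\tilde m_k\big)+\mathcal R=2\iint a_{jk}K_{jk}+\mathcal R,
\]
where
\[
K_{jk}=E_{jk}\tilde\rho+\rho\tilde E_{jk}+2\Re(\omega_j\tilde\omega_k),\qquad
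\mathcal R=\iint a_j\,(e_j\tilde\rho+m_j\tilde e_0-e_0\tilde m_j-\rho\tilde e_j).
\]
Since $r^{-1}\le\lambda$, the definition of $[\,\cdot\,]$ gives
\[
\sup_I|\mathcal M|+\int_I|\mathcal R|\,dt\lesssim\lambda\,[Y]_\lambda^2[W]_{1/r}^2 .
\]
For $\theta\in\R^d$, the Cauchy--Schwarz inequality gives
\[
K_{jk}\theta_j\theta_k\ge\big(|D_\theta Y||W|-|Y||D_\theta W|\big)^2 .
\]
So the form $K$ is nonnegative, and $K_{jj}\ge\frac12|DY|^2|W|^2-|Y|^2|DW|^2$. We integrate $\mathcal M'$ over $I$ and discard the region $|x-y|>r$. The integral in the lemma is then at most a constant times
\[
\lambda r\,[Y]_\lambda^2[W]_{1/r}^2+\int_I\int|Y|^2g\,dx\,dt,\qquad g=1_{\{|z|\le r\}}*|DW|^2 .
\]
We have $\|g\|_\infty\le\|DW\|_S^2$ and $\|g\|_{p/2}\lesssim r^d\|DW\|_S^2$. Hence
\[
\|g\|_q\le\|g\|_{p/2}^{2/d}\|g\|_\infty^{1-2/d}\lesssim r^2\|DW\|_S^2\le[W]_{1/r}^2 .
\]
The last integral is at most $\|Y\|_p^2\|g\|_q\lesssim[Y]_\lambda^2[W]_{1/r}^2$, which is acceptable because $\lambda r\ge1$.
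\end{proof}

\subsection{The Strichartz estimate for a magnetic operator}

\begin{Proposition}\label{linear}
Let $A_0$ and $A=(A_1,\dots,A_d)$ be bounded smooth $n\times n$ matrix functions on $I\times\R^d$, and let $\cL=i(\partial_t+A_0)+(\partial_j+A_j)(\partial_j+A_j)$. Suppose that
\begin{gather}
\|A_0\|_q+\|\partial A\|_q+\|A\|_{d+2}^2\le\delta,\label{hypA}\\
\int_I\int|A|\,|\partial h|^2\,dx\,dt\le\delta\lambda\,[h]_\lambda^2\label{hypB}
\end{gather}
for all $\lambda>0$ and all regular $\mathbb C^n$-valued $h$, where $[h]_\lambda$ refers to the trivial connection. If $\delta$ is small enough in terms of $d$ and $n$, then every regular $f$ satisfies
\begin{equation}\label{linest}
\|f\|_S\lesssim\|f(0)\|_{L^2_x}+\|\cL f\|_{p'} .
\end{equation}
\end{Proposition}

\begin{proof}
Write $A^y(t,x)=A(t,x-y)$, and define
\begin{gather*}
\|h\|_{X_\lambda}=\|h\|_S+(\lambda/\delta)^{1/2}\sup_{y\in\R^d}\big\||A^y|^{1/2}h\big\|_2,\\
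\|G\|_{X'_\lambda}=\sup\big\{\big\||G||h|\big\|_1:\|h\|_{X_\lambda}\le1\big\}.
\end{gather*}
Both norms are translation invariant, so convolution in $x$ with an $L^1$ kernel is bounded in both. Also $\|G\|_{X'_\lambda}\le\min(\|G\|_{p'},\|G\|_{L^1_tL^2_x})$. Since $[h]_\lambda$ is translation invariant, \eqref{hypB} holds for every $A^y$.

\smallskip\noindent{\bf Step 1.} We show that a regular $h$ with Fourier support in $|\xi|\sim\lambda$ satisfies
\begin{equation}\label{dyadic}
\|h\|_{X_\lambda}\lesssim\|h(0)\|_{L^2_x}+\|Lh\|_{X'_\lambda}.
\end{equation}
We can write $h=\lambda^{-1}k_j*\partial_jh$ with $\|k_j\|_{L^1}\lesssim1$, so \eqref{hypB} gives $\|h\|_{X_\lambda}\lesssim[h]_\lambda$. On the other hand, $\lambda^{-1}\partial$ acts on $h$ and on $Lh$ as convolution with a kernel of bounded $L^1$ norm. Hence $[h]_\lambda^2\lesssim\|h\|_S^2+\|h\|_{X_\lambda}\|Lh\|_{X'_\lambda}$. The norm $\|h\|_{X_\lambda}$ is finite, and we conclude that
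\begin{equation}\label{half}
\|h\|_{X_\lambda}\lesssim\|h\|_S+\|Lh\|_{X'_\lambda}.
\end{equation}

We bound $\|h\|_S$ by duality. Let $G$ be a test function of norm one in $L^{p'}$ or in $L^1_tL^2_x$. Let $\widetilde P$ be a smooth projection to $|\xi|\sim\lambda$ with $\widetilde Ph=h$, and solve $LZ=\widetilde PG$, $Z(T)=0$. By \eqref{str}, and by \eqref{half} applied to $Z$, we have $\|Z\|_{X_\lambda}\lesssim1$. Integration by parts gives
\[
\Big|\int_I\int\langle h,G\rangle\Big|=\Big|\int_I\int\langle h,LZ\rangle\Big|\lesssim\|h(0)\|_{L^2_x}+\|Lh\|_{X'_\lambda}.
\]
This bounds $\|h\|_S$, and \eqref{dyadic} follows from \eqref{half}.

\smallskip\noindent{\bf Step 2.} Let $f_\lambda=P_\lambda f$ and $\Lambda^2=\sum_\lambda\|f_\lambda\|_{X_\lambda}^2$. This sum is finite because $f$ is regular, $A$ is bounded and $I$ is compact. By \eqref{LP}, $\|f\|_S\lesssim\Lambda$. Write
\[
Lf=g_1-2g_2-2\sum_\nu P_{\le\nu/16}A_j\,\partial_jf_\nu,
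\]
where
\[
g_1=\cL f-(iA_0+\partial_jA_j+A_jA_j)f,\qquad g_2=\sum_\mu P_\mu A_j\,\partial_jP_{\le8\mu}f .
\]
By \eqref{hypA}, $\|g_1\|_{p'}\lesssim\|\cL f\|_{p'}+\delta\Lambda$. By the Cauchy--Schwarz inequality in $\mu$, the square function theorem and Young's inequality for sequences,
\[
\|g_2\|_{p'}\lesssim\Big\|\Big(\sum_\mu\mu^2|P_\mu A|^2\Big)^{\frac12}\Big\|_q\Big(\sum_\mu\Big(\sum_{\nu\le8\mu}\frac\nu\mu\|f_\nu\|_p\Big)^2\Big)^{\frac12}\lesssim\delta\Lambda .
\]
In the remaining sum only the terms with $\nu\sim\lambda$ survive the projection $P_\lambda$. For these terms and any $h$,
\[
\big\||A^y||\partial f_\nu||h|\big\|_1\le\big\||A^y|^{1/2}\partial f_\nu\big\|_2\big\||A^y|^{1/2}h\big\|_2\lesssim\delta\|f_\nu\|_{X_\nu}\|h\|_{X_\lambda}.
\]
The function $P_{\le\nu/16}A$ is an average of the $A^y$ against a kernel of bounded $L^1$ norm. So \eqref{dyadic} gives
\[
\|f_\lambda\|_{X_\lambda}\lesssim\|f_\lambda(0)\|_{L^2_x}+\|P_\lambda(g_1-2g_2)\|_{p'}+\delta\sum_{\nu\sim\lambda}\|f_\nu\|_{X_\nu}.
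\]
Summing the squares and using \eqref{LP}, we get $\Lambda\lesssim\|f(0)\|_{L^2_x}+\|\cL f\|_{p'}+\delta\Lambda$. This proves \eqref{linest}.
\end{proof}

\section{Proof of Proposition \ref{key}}

\subsection{The initial data}
The multiplier that defines $r\partial_rU^r$ is $r\langle\xi\rangle\chi'(r\langle\xi\rangle)$. By Plancherel's theorem, for every $\sigma$ there is $c_\sigma>0$ such that
\begin{equation}\label{planch}
\int_0^1\big(r^{d/2-\sigma}b(r)\big)^2\,\frac{dr}r=c_\sigma\|u_0-Q\|_{H^\sigma}^2 .
\end{equation}
In particular $\|b\|_{L^2(dr/r)}\lesssim\epsilon$.

\begin{Lemma}\label{data}
If $\epsilon$ is small, then $u_0^r\in\cQ$ for $0<r\le1$, and
\begin{align}
\|D^kV^r(0)\|_{L^2_x}&\lesssim r^{d/2-k}\,b(r),&&k\ge0,\label{dataV}\\
\|D^k\psi^r(0)\|_{L^2_x}&\lesssim\epsilon\, r^{d/2-k-1},&&k\ge d.\label{datapsi}
\end{align}
The map $r\mapsto u_0^r-Q$ is smooth from $(0,1]$ into every $H^k$, and $u_0^r\to u_0$ in $\cQ$ as $r\to0$.
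\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|\partial^kU^r\|_{L^\infty_x}\lesssim\epsilon r^{-k}\quad(k\ge1),\qquad \|U^r-u_0\|_{L^2_x}\lesssim\epsilon r^{d/2}.
\]
Averaging $|U^r(x)-u_0(y)|$ over $|y-x|\le r$ shows that $\operatorname{dist}(U^r(x),\cN)\lesssim\epsilon$. So $u_0^r=\pi(U^r)$ takes values in $\cN$. The last sentence of the lemma holds for $U^r$, and hence for $\pi(U^r)$.

By the chain rule, $|\partial^ku_0^r|\lesssim r^{-k}$ for $k\ge1$. We have $V^r(0)=d\pi(U^r)\,r\partial_rU^r$, and $r\partial_rU^r$ has Fourier support in $|\xi|\le1/r$. So the Leibniz rule and \eqref{equiv} give \eqref{dataV}. Inserting \eqref{dataV} into \eqref{recover} and applying the Cauchy--Schwarz inequality gives \eqref{datapsi}.
\end{proof}

\subsection{Setting of the bootstrap}
Reversing time amounts to replacing $J$ by $-J$, so we consider $t\ge0$. Fix $r_0\in(0,1)$. From now on $r$ ranges over $[r_0,1]$, and no implicit constant depends on $r_0$.

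Let $T^*$ be the supremum of those $T$ for which the family $u^r$ satisfies the hypotheses of Lemma \ref{param} on $[0,T]$. By Lemma \ref{local}, $T^*>0$. For $T<T^*$ let $I=[0,T]$ and define
\begin{gather*}
\beta(r)=\sum_{k\le N}r^{k-d/2}\|D^kV^r\|_S,\qquad \gamma(r)=\int_r^1\Big(\frac rs\Big)^{1/2}\beta(s)\,\frac{ds}s,\\
\cE(T)=\|\beta\|_*+\sup_r\|\psi^r\|_{d+2},
\end{gather*}
where $\|\cdot\|_*$ is the norm of $L^2([r_0,1],dr/r)$. The Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{gamma}
\sup_r\gamma(r)\lesssim\|\beta\|_*,\qquad \int_{r_0}^1\beta\gamma\,\frac{dr}r\lesssim\|\beta\|_*^2 .
\end{equation}
By Lemma \ref{param}, $\cE$ is continuous, and by \eqref{dataV}, $\cE(0)\lesssim\epsilon$. In the next three lemmas we assume that
\begin{equation}\label{boot}
\cE(T)\le\eta,\qquad\epsilon\le\eta,
\end{equation}
where $\eta$ is a small constant depending only on $d$, $N$ and the target.

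We first record the immediate consequences of \eqref{boot}. Let $N_1=N-d-1$ and $p\le\ell\le\infty$. By \eqref{bern},
\begin{equation}\label{Vl}
\|D^kV^r\|_\ell\lesssim r^{\frac{d+2}\ell-k}\beta(r),\qquad k\le N_1+1 .
\end{equation}
Inserting this into \eqref{recover} gives
\begin{equation}\label{psil}
\|D^k\psi^r\|_\ell\lesssim r^{\frac{d+2}\ell-k-1}\gamma(r),\qquad \tfrac{d+2}\ell\le k\le N_1 .
\end{equation}
Here we argue by induction on $k$: since $\gamma\lesssim\eta$, the case $\ell=\infty$ at lower orders supplies the hypothesis of \eqref{recover}. Together with the bound for $\|\psi^r\|_{d+2}$ in \eqref{boot}, this shows that for $k\le N_1$
\begin{equation}\label{coef}
r^k\|D^k\psi^r\|_{d+2}+r^{k+1}\|D^k\psi^r\|_\infty\lesssim\eta .
\end{equation}

Suppose that \eqref{coef} holds at all orders up to some $k\le N$. In each term of $\Psi_{k+2-c}$ put two factors in $L^{d+2}$ and the others in $L^\infty$. This gives $\|\Psi_{k+2-c}\|_q\lesssim\eta^2r^{c-k}$ for $0\le c\le k$. Since $\cJ V^r=0$, it follows from \eqref{comm} that
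\begin{equation}\label{force}
\|\cL D^kV^r\|_{p'}\lesssim\eta^2r^{d/2-k}\beta(r).
\end{equation}
So far this is available for $k\le N_1$.

\subsection{Bilinear bounds and the gauge}

\begin{Lemma}\label{products}
If $Y$ is a regular section of any Hermitian bundle with a unitary connection, and $\lambda r\ge1$, then
\begin{equation}\label{bil}
\big\||V^r||DY|\big\|_2\lesssim(\lambda r)^{\frac12}\beta(r)[Y]_\lambda,\qquad
\big\||\psi^r||DY|\big\|_2\lesssim(\lambda/r)^{\frac12}\gamma(r)[Y]_\lambda .
\end{equation}
Moreover,
\begin{equation}\label{psiDV}
\big\||\psi^r||DV^r|\big\|_q\lesssim\beta(r)\gamma(r),\qquad \|\psi^r\|_{d+2}\lesssim\|\beta\|_* .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{force}, $[D^kV^r]_{1/r}\lesssim r^{d/2-k}\beta(r)$ for $k\le d+1$. So \eqref{sob} and Lemma \ref{bilinear} give
\[
\big\||D^cV^r||DY|\big\|_2\lesssim\lambda^{\frac12}r^{\frac12-c}\beta(r)[Y]_\lambda,\qquad c=0,1 .
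\]
The case $c=0$ is the first bound in \eqref{bil}. The second follows from the case $c=1$ and the inequality $|\psi^r|\le\int_r^1|DV^s|\,ds/s$.

Take $Y=V^r$ and $\lambda=1/r$ in the second bound. Then $|\psi^r||DV^r|$ has $L^2$ norm $\lesssim r^{d/2-1}\beta\gamma$. By \eqref{Vl} and \eqref{psil}, its $L^\infty$ norm is $\lesssim r^{-2}\beta\gamma$. Since $q\ge2$, interpolation gives the first bound in \eqref{psiDV}; the powers of $r$ cancel because $\frac2q(\frac d2+1)=2$. The second bound follows from the first, from \eqref{gamma}, and from
\[
|\psi^r|^2\le2\int_r^1|\psi^s||DV^s|\,\frac{ds}s.\qedhere
\]
\end{proof}

\begin{Lemma}\label{gauge}
Every regular section $W$ of $(u^r)^*T\cN$ satisfies
\[
\|W\|_S\lesssim\|W(0)\|_{L^2_x}+\|\cL W\|_{p'} .
\]
\end{Lemma}

\begin{proof}
Choose a unitary basis of $T_Q\cN$. For each $(t,x)$, transport it in parallel along the curve $r\mapsto u^r(t,x)$, starting from $r=1$. The resulting frame is smooth in $(t,x)$, with bounded derivatives. In this frame $D_r=\partial_r$ and $D_\alpha=\partial_\alpha+A_\alpha^r$ for $0\le\alpha\le d$, where $\partial_0=\partial_t$. Since $A^1_\alpha=0$ and $[D_r,D_\alpha]=\partial_rA_\alpha^r$,
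\begin{equation}\label{A}
A^r_\alpha=-\int_r^1R(V^s,\partial_\alpha u^s)\,\frac{ds}s .
\end{equation}
We verify the hypotheses of Proposition \ref{linear} with $\delta=C\eta^2$.

\smallskip\noindent{\bf Step 1. Proof of \eqref{hypA}.} We use \eqref{Vl}, \eqref{psil} and \eqref{gamma}, together with $|\partial_tu|\lesssim|D\psi|$. They give
\begin{align*}
\|A_0^r\|_q+\|A^r\|_{d+2}&\lesssim\int_r^1\|V^s\|_{d+2}\big(\|D\psi^s\|_{d+2}+\|\psi^s\|_\infty\big)\frac{ds}s\lesssim\int_r^1\beta\gamma\,\frac{ds}s\lesssim\eta^2,\\
\|A^r\|_\infty&\lesssim\int_r^1s^{-1}\beta\gamma\,\frac{ds}s\lesssim r^{-1}\gamma(r).
\end{align*}
The matrix $F$ of an endomorphism satisfies $\partial_jF=D_jF-[A_j,F]$. Hence
\[
|\partial R(V,\psi_l)|\lesssim|DV||\psi|+|V||D\psi|+|V||\psi|\big(|\psi|+|A|\big).
\]
At the parameter $s$, each term on the right has $L^q$ norm $\lesssim\beta(s)\gamma(s)$. For the first term this is \eqref{psiDV}. For the other two, use
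\[
\|V^s\|_{d+2}\lesssim s\beta,\qquad\|\psi^s\|_{d+2}\le\eta,\qquad \|D\psi^s\|_{d+2}+\|\psi^s\|_\infty+\|A^s\|_\infty\lesssim\gamma/s .
\]
So \eqref{A} gives $\|\partial A^r\|_q\lesssim\eta^2$.

\smallskip\noindent{\bf Step 2. Proof of \eqref{hypB}.} By \eqref{A}, $|A^r|\lesssim\int_r^1|V^s||\psi^s|\,ds/s$. If $\lambda s\ge1$, we multiply the two bounds in \eqref{bil} with $Y=h$ and get
\[
\big\||V^s||\psi^s||\partial h|^2\big\|_1\lesssim\beta(s)\gamma(s)\,\lambda[h]_\lambda^2 .
\]
If $\lambda s<1$, H\"older's inequality gives
\[
\big\||V^s||\psi^s||\partial h|^2\big\|_1\le\|V^s\|_{d+2}\|\psi^s\|_{d+2}\|\partial h\|_p^2\lesssim\eta\,\lambda s\,\beta(s)\,\lambda[h]_\lambda^2 .
\]
Over their respective ranges of $s$, both right sides have integral $O(\eta^2\lambda[h]_\lambda^2)$ with respect to $ds/s$.
\end{proof}

\subsection{Closing the bootstrap}

\begin{Lemma}\label{close}
The bound \eqref{coef} holds for all $k\le N$, and $\beta(r)\lesssim b(r)$.
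\end{Lemma}

\begin{proof}
Fix $r$ and omit it from $\psi^r$. Let
\[
\Theta=\sum_{N_1<k\le N+d}r^{k+1-d/2}\|D^k\psi\|_S,
\]
and take $k$ in this range. Since $\cJ\psi=0$, \eqref{comm} bounds $|\cL D^k\psi|$ by a sum of products
\[
|D^{a_1}\psi|\cdots|D^{a_m}\psi|,\qquad m\ge3,\qquad a_1\ge\dots\ge a_m,\qquad\sum_{\nu=1}^m(a_\nu+1)=k+3 .
\]
Here $a_1\le k$ and $a_2\le k/2\le N_1$, so \eqref{coef} applies to every factor after the first.

\smallskip\noindent{\bf Case 1.} Suppose that $a_1\ge d$. Put the first factor in $L^p$, using either \eqref{psil} or the definition of $\Theta$. Put the next two factors in $L^{d+2}$ and the rest in $L^\infty$. The product then has $L^{p'}$ norm $\lesssim\eta^2(\eta+\Theta)r^{d/2-k-1}$.

\noindent{\bf Case 2.} Suppose that $a_1<d$. Then $md\ge k+3>N_1\ge d(d+2)$, so $mp'>d+2$. Put every factor in $L^{mp'}$, by interpolation in \eqref{coef}. Since $(d+2)/p'=d/2+2$, the product has $L^{p'}$ norm $\lesssim\eta^3r^{d/2-k-1}$.

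\smallskip
Lemma \ref{gauge} and \eqref{datapsi} now give $\Theta\lesssim\epsilon+\eta^2(\eta+\Theta)$, and therefore $\Theta\lesssim\eta$. By \eqref{bern}, this extends \eqref{coef} to all $k\le N$. Hence \eqref{force} holds for all $k\le N$. Applying Lemma \ref{gauge} to $D^kV^r$ and using \eqref{dataV}, we obtain $\beta(r)\lesssim b(r)+\eta^2\beta(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\eta$ so small that the preceding lemmas hold. By Lemma \ref{close}, \eqref{psiDV} and \eqref{planch}, the assumption \eqref{boot} implies $\cE(T)\lesssim\|\beta\|_*\lesssim\epsilon$. If $\epsilon_N$ is small enough compared with $\eta$, continuity shows that \eqref{boot} holds for all $T<T^*$. Lemma \ref{close} and \eqref{equiv} then give \eqref{keyest} on $[0,T^*)$.

By \eqref{decomp}, the norms $\|u^r(t)-Q\|_{H^N}$ are bounded uniformly for $r_0\le r\le1$ and $t<T^*$. Suppose that $T^*$ is finite. Since $N\ge k_0$, Lemma \ref{local} continues the whole family beyond $T^*$, with uniform bounds in every $H^k$. This contradicts the definition of $T^*$. So $T^*=\infty$, and $r_0$ was arbitrary.
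\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{Global existence}
As $\kappa\to\infty$, $\|u_0(\kappa\,\cdot)-Q\|_{H^{d/2}}$ tends to $\|u_0-Q\|_{\dot H^{d/2}}$. So if $\|u_0-Q\|_{\dot H^{d/2}}\le\epsilon_N/2$, we may rescale and apply Proposition \ref{key}. For Theorem \ref{main} we take $N=4d^2+k_0$ and $\epsilon_*=\epsilon_N/2$. For Theorem \ref{second} we also require $N>\sigma_1$.

By \eqref{decomp}, \eqref{keyest} and the Cauchy--Schwarz inequality, on $\R\times\R^d$,
\begin{equation}\label{cauchy}
\|u^r-u^{r'}\|_S\lesssim\epsilon\,r^{d/2},\qquad 0<r'<r\le1 .
\end{equation}
Let $0<\sigma<N$. The cases $k=0$ and $k=N$ of \eqref{keyest} give
\[
\lambda^\sigma\|P_\lambda(u^r(t)-Q)\|_{L^2_x}\lesssim\int_0^1\min\big((\lambda s)^\sigma,(\lambda s)^{\sigma-N}\big)\,s^{d/2-\sigma}b(s)\,\frac{ds}s .
\]
Schur's test and \eqref{planch} then yield
\begin{equation}\label{Hs}
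\sup_{t\in\R}\|u^r(t)-Q\|_{\dot H^\sigma}\lesssim_\sigma\|u_0-Q\|_{H^\sigma}.
\end{equation}

In particular the functions $u^r-Q$ are bounded in $L^\infty(\R;H^{k_0})$, uniformly in $r$. Their initial values are bounded in every $H^k$. We apply Lemma \ref{local} repeatedly, with a fixed time step. It shows that $u^r-Q$ is bounded in every $H^k$ on each compact time interval, uniformly in $r$. By \eqref{cauchy} and interpolation, $u^r$ converges as $r\to0$ in every $H^k$, locally uniformly in time. The limit $u\in C(\R;\cQ)$ solves \eqref{SM} with data $u_0$. It is unique by Lemma \ref{local}.

\subsection{Uniform Sobolev bounds and asymptotic behavior}
The estimate \eqref{Hs} passes to the limit $u$. Applying it to $u(\kappa^2t,\kappa x)$, for large $\kappa$, gives
\[
\sup_{t\in\R}\|u(t)-Q\|_{\dot H^\sigma}\lesssim_\sigma\|u_0-Q\|_{\dot H^\sigma}+\kappa^{-\sigma}\|u_0-Q\|_{L^2_x}.
\]
Letting $\kappa\to\infty$ proves Theorem \ref{second}.

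Finally, \eqref{cauchy} with $r=1$ shows that $u-Q\in L^p(\R\times\R^d)\cap L^\infty_tL^2_x$. By \eqref{Hs} with $\sigma>d/2+2$ and by the equation, $\partial u$ and $\partial_tu$ are bounded. A Lipschitz function in $L^p(\R\times\R^d)$ tends to zero at infinity. Hence $\|u(t)-Q\|_{L^\infty_x}\to0$ as $|t|\to\infty$, which completes the proof of Theorem \ref{main}.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{param}]
In this proof constants may depend on $T$ and on the assumed bounds for the family. On $\cN$, $d\pi$ is the orthogonal projection onto the tangent space. So \eqref{SM} reads $\partial_tu=G(u):=B(u)\Delta u$, where $B$ is a smooth compactly supported extension of $J\,d\pi$ to $\R^M$.

Fix $r$ and let $u=u^r$. Let $W$ be a regular section of $u^*T\cN$, and apply \eqref{jacobi} to the variation $u_\alpha=\pi(u+\alpha W)$. The tangent field $\partial_tu_\alpha-G(u_\alpha)$ vanishes at $\alpha=0$, so its ordinary and covariant $\alpha$-derivatives agree there. Therefore
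\[
\partial_tW-G'(u)W=-i\cJ W .
\]
We also have $\frac d{dt}\|D^kW\|_{L^2_x}^2\le2\|D^kW\|_{L^2_x}\|\cL D^kW\|_{L^2_x}$. With \eqref{comm}, \eqref{equiv} and Gronwall's inequality, this gives
\begin{equation}\tag{A.1}\label{energy}
\|W(t)\|_{H^k}\lesssim\|W(0)\|_{H^k}+\int_0^t\|\cJ W\|_{H^k}\,dt' .
\end{equation}

Now take $Y=u^{r'}-u$ and $W=d\pi(u)Y$. Since $Y=\pi(u+Y)-\pi(u)$, Taylor's formula shows that $Y-W$ is quadratic in $Y$. Since $\partial_tY=G(u+Y)-G(u)$, we have
\[
-i\cJ W=\big[G(u+Y)-G(u)-G'(u)Y\big]-\big(\partial_t-G'(u)\big)(Y-W).
\]
Replace $\partial_tY$ using its equation. Every term on the right is then a product of two entries of $(Y,\partial Y,\partial^2Y)$ with a coefficient all of whose derivatives are bounded. For $k>d/2+2$, the standard product estimate gives
\begin{equation}\tag{A.2}\label{quad}
\|\cJ W\|_{H^k}\lesssim\|Y\|_{H^k}\|Y\|_{H^{k+2}},\qquad\|Y-W\|_{H^k}\lesssim\|Y\|_{H^k}^2 .
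\end{equation}
The norm $\|Y\|_{H^{k+2}}$ is bounded by hypothesis, and $\|Y\|_{H^k}\sim\|W\|_{H^k}$ as long as $\|Y\|_{H^k}$ is small. So \eqref{energy}, Gronwall's inequality and continuity in $t$ give $\|Y\|_{C(I;H^k)}\lesssim|r'-r|$ when $|r'-r|$ is small. This holds for every $k$. Hence both right sides in \eqref{quad} are $O(|r'-r|^2)$.

Apply \eqref{energy} to the difference of two quotients $W/(r'-r)$, taken at two values of $r'$. It shows that these quotients converge as $r'\to r$ to a limit $Z^r$, and that
\[
\|u^{r'}-u^r-(r'-r)Z^r\|_{C(I;H^k)}\lesssim|r'-r|^2
\]
uniformly in $r$. Exchanging $r$ and $r'$ shows that $Z^r$ is continuous in $r$. So $r\mapsto u^r-Q$ is $C^1$ with values in every $C(I;H^k)$. The statement for time derivatives follows from the equation.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Be1} I. Bejenaru. \emph{Global results for Schr\"odinger maps in dimensions $n\ge3$}. Comm. Partial Differential Equations {\bf33} (2008), 451--477.

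\bibitem{Be2} I. Bejenaru. \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}. arXiv:2606.13927.

\bibitem{BIK} I. Bejenaru, A. Ionescu, C. Kenig. \emph{Global existence and uniqueness of Schr\"odinger maps in dimensions $d\ge4$}. Adv. Math. {\bf215} (2007), 263--291.

\bibitem{BIKT} I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru. \emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces}. Ann. of Math. {\bf173} (2011), 1443--1506.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao. \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}. Comm. Pure Appl. Math. {\bf57} (2004), 987--1014.

\bibitem{DW} W. Ding, Y. Wang. \emph{Local Schr\"odinger flow into K\"ahler manifolds}. Sci. China Ser. A {\bf44} (2001), 1446--1464.

\bibitem{Do} B. Dodson. \emph{Bilinear Strichartz estimates for the Schr\"odinger map problem}. arXiv:1210.5255.

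\bibitem{DM} B. Dodson, J. L. Marzuola. \emph{Schr\"odinger maps to a K\"ahler manifold in two dimensions}. arXiv:2512.19559.

\bibitem{DS} B. Dodson, P. Smith. \emph{A controlling norm for energy-critical Schr\"odinger maps}. Trans. Amer. Math. Soc. {\bf367} (2015), 7193--7220.

\bibitem{IT} M. Ifrim, D. Tataru. \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}. arXiv:2404.09970.

\bibitem{IK} A. Ionescu, C. Kenig. \emph{Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions $d\ge3$}. Comm. Math. Phys. {\bf271} (2007), 523--559.

\bibitem{KT} M. Keel, T. Tao. \emph{Endpoint Strichartz estimates}. Amer. J. Math. {\bf120} (1998), 955--980.

\bibitem{Li1} Z. Li. \emph{Global Schr\"odinger map flows to K\"ahler manifolds with small data in critical Sobolev spaces: high dimensions}. J. Funct. Anal. {\bf281} (2021); arXiv:1903.05551.

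\bibitem{Li2} Z. Li. \emph{Global Schr\"odinger map flows to K\"ahler manifolds with small data in critical Sobolev spaces: energy critical case}. J. Eur. Math. Soc. {\bf25} (2023), 4879--4969.

\bibitem{Mc} H. McGahagan. \emph{An approximation scheme for Schr\"odinger maps}. Comm. Partial Differential Equations {\bf32} (2007), 375--400.

\bibitem{PV} F. Planchon, L. Vega. \emph{Bilinear virial identities and applications}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf42} (2009), 261--290.

\bibitem{Sm} P. Smith. \emph{Conditional global regularity of Schr\"odinger maps: subthreshold dispersed energy}. Anal. PDE {\bf6} (2013), 601--686.

\bibitem{St} R. Strichartz. \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}. Duke Math. J. {\bf44} (1977), 705--714.

\bibitem{SSB} P.-L. Sulem, C. Sulem, C. Bardos. \emph{On the continuous limit for a system of classical spins}. Comm. Math. Phys. {\bf107} (1986), 431--454.

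\bibitem{Tao} T. Tao. \emph{Geometric renormalization of large energy wave maps}. Journ\'ees \'Equations aux d\'eriv\'ees partielles (2004), Exp. No. XI.

\bibitem{Ta} D. Tataru. \emph{Rough solutions for the wave maps equation}. Amer. J. Math. {\bf127} (2005), 293--377.
\end{thebibliography}
\end{document}
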